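\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\M}{\mathrm{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title{Short proofs of the matroid analogues of Gal's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

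\begin{document}

\begin{abstract}
Coron, Ferroni, and Li proved that complete built matroids and flag built matroids have $\gamma$-positive Chow polynomials. In the complete case they also expressed the $\gamma$-vector through a descent statistic and realized it as an $f$-vector. We reprove all three theorems with fewer tools. The two theorems on complete built matroids are derived from the Feichtner--Yuzvinsky basis by cutting a forest into paths. For flag built matroids we follow a recent argument of Xiong, and we remove its dependence on the descent lemma of Cattani--Kaplan--Schmid and Kashiwara--Kawai.
\end{abstract}

\maketitle

\section{Introduction}
In this paper $\M$ denotes a loopless matroid of rank $r\geqslant 1$ on a ground set $E$.

\subsection{Chow polynomials of built matroids}
A building set $\G$ in the lattice of flats of $\M$ determines a graded algebra $\CH(\M,\G)$, defined by Feichtner and Yuzvinsky \cite{FY}. The pair $(\M,\G)$ is called a \emph{built matroid}, and the Hilbert series $\HH(\M,\G)(t)$ of the algebra is its \emph{Chow polynomial}. This polynomial is palindromic of degree $n=r-|\max\G|$, so it has a unique expansion
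\[
\HH(\M,\G)(t)=\sum_{i=0}^{\lfloor n/2\rfloor}\gamma_i\,t^i(1+t)^{n-2i}.
\]
We put $\gamma(\M,\G)(t)=\sum_i\gamma_it^i$. The Chow polynomial is \emph{$\gamma$-positive} if no $\gamma_i$ is negative.

\subsection{Gamma-positivity}
Gal \cite{Gal} conjectured that $h$-polynomials of flag spheres are $\gamma$-positive, and Nevo and Petersen \cite{NP} conjectured that their $\gamma$-vectors are $f$-vectors of simplicial complexes. Chow polynomials need not be $\gamma$-positive, since $1+t+t^2$ is one of them. Positivity was established for flag building sets on Boolean matroids by Volodin \cite{Volodin}, and for maximal building sets by Ferroni, Matherne, Stevens, and Vecchi \cite{FMSV}. Stump \cite{Stump} found a descent formula in the latter case. Coron, Ferroni, and Li \cite{CFL} extended these results to two large classes, the \emph{complete} and the \emph{flag} built matroids.

\subsection{Main results}
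We prove the three main theorems of \cite{CFL}. The terms they use are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:formula}
If $(\M,\G)$ is complete, then
\[
\gamma(\M,\G)(t)=\sum_{\T}t^{\des(\T)},
\]
where $\T$ runs over the stable maximal nested sets. Hence $\HH(\M,\G)$ is $\gamma$-positive.
\end{thm}

\begin{thm}\label{thm:complex}
If $(\M,\G)$ is complete, then the descent sets of its stable maximal nested sets form a simplicial complex $\Gamma$ with $f$-vector $(\gamma_0,\gamma_1,\ldots)$. If $\G$ is the maximal building set, then $\Gamma$ is balanced.
\end{thm}

\begin{thm}\label{thm:flag}
If $(\M,\G)$ is flag, then $\HH(\M,\G)$ is $\gamma$-positive.
\end{thm}

The proofs of Theorems~\ref{thm:formula} and~\ref{thm:complex} in \cite{CFL} rest on a calculus of compositions of nested sets, an explicit bijection for each fiber of a completion map, and a case analysis. Xiong \cite{Xiong} has since extended the formula to all building sets. We keep the idea, due to \cite{CFL}, of grouping monomials by a maximal nested set, but need none of the three ingredients just listed. The grouping follows from the uniqueness of increasing chains of flats. Each group is summed by a geometric series, and Theorem~\ref{thm:complex} reduces to two inequalities that are visibly inherited by subsets. The only theorem we quote for this part is the monomial basis of \cite{FY}.

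Theorem~\ref{thm:flag} is proved in \cite{CFL} with toric blowups and tropical modifications. The simplest proof known to us is that of Xiong \cite[Section~3]{Xiong}, who splits the Chow ring along operators of square zero. That proof quotes two results from Hodge theory: the K\"ahler package of Pagaria and Pezzoli \cite{PP}, and the descent lemma of \cite{CKS,KK} in the form given in \cite{AHL}. Our gain here is more modest than for the first two theorems. The strategy of Section~\ref{sec:flag} is Xiong's. What we add is that an operator of square zero does not need the descent lemma, because the short Steps~1 and~3 of Lemma~\ref{lem:square-zero} replace it. We still use the theorem of Pagaria and Pezzoli, and we have no proof of Theorem~\ref{thm:flag} that avoids the Hodge--Riemann relations.

\section{Built matroids and nested sets}\label{sec:prelim}
This section fixes notation. The two lemmas are standard (see \cite[Section~2]{FK}), and we include their proofs.

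\subsection{Built matroids}
Let $\G$ be a set of nonempty flats. The \emph{factors} of a flat $F$ are the maximal members of $\G$ contained in $F$. The set $\G$ is a \emph{building set} if, for each nonempty flat $F$, the join map $\prod_G[\varnothing,G]\to[\varnothing,F]$ is an isomorphism of posets, where $G$ runs over the factors of $F$. Then $\G$ contains the atoms, $F$ is the disjoint union of its factors, and $\M|F$ is the direct sum of the restrictions to these factors. The \emph{maximal building set} consists of all nonempty flats.

\subsection{Nested sets}
A set $\cS\subseteq\G$ is \emph{nested} if no antichain in $\cS$ with at least two members has its join in $\G$.

\begin{lemma}\label{lem:nested}
A nested antichain is the set of factors of its join. The factors of the flats in a chain form a nested set.
\end{lemma}

\begin{proof}
Each member of a nested antichain lies in a factor of the join. By the product decomposition, each factor is the join of the members inside it. Nestedness then forces each factor to be a member.

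Now take an antichain of at least two factors of flats in a chain. Let $F$ be the largest flat of the chain that contributes a factor $G$ to it. The join of the antichain lies in $F$ and strictly contains $G$, so it is not in $\G$.
\end{proof}

It follows that two members of a nested set $\cS$ are comparable or disjoint, so $\cS$ is a forest under inclusion and we may speak of parents and children. It also follows that \emph{the union of any subfamily of $\cS$ is a flat, whose factors are the maximal members of the subfamily}. For $G\in\cS$, let $J_\cS(G)$ be the union of the children of $G$, and put
\[
B_\cS(G)=G\setminus J_\cS(G),\qquad d_\cS(G)=\rk G-\rk J_\cS(G)\geqslant 1.
\]
We call $B_\cS(G)$ the \emph{block} of $G$. Adding $\max\G$ to a nested set keeps it nested, and we call a nested set \emph{full} if it contains $\max\G$. The blocks of a full nested set partition $E$.

Let $G_1,\ldots,G_k$ be a linear extension of a full nested set $\cS$. Its \emph{chain} consists of the flats $F_j=G_1\cup\cdots\cup G_j$ for $0\leqslant j\leqslant k$. In passing from $F_{j-1}$ to $F_j$, the factor $G_j$ replaces its children. So $\cS$ is the set of factors of the $F_j$, and
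\begin{equation}\label{eq:chain}
F_j\setminus F_{j-1}=B_\cS(G_j),\qquad \rk F_j-\rk F_{j-1}=d_\cS(G_j).
\end{equation}

\begin{lemma}\label{lem:maximal}
Every maximal chain of flats is the chain of a linear extension of a maximal nested set. A nested set $\T$ is maximal if and only if it is full and $d_\T(G)=1$ for all $G\in\T$.
\end{lemma}

\begin{proof}
In a maximal chain $F_0\subset\cdots\subset F_r$, the flat $F_{j-1}$ contains all factors of $F_j$ except one, say $G_j$. The factors in the chain are therefore $G_1,\ldots,G_r$. They form a full nested set, listed in a linear extension whose chain is the given one. By \eqref{eq:chain}, a full nested set has at most $r$ members, with equality exactly when $d=1$ on all of them. Refining its chain embeds it in one with $r$ members.
\end{proof}

\subsection{Chow rings}
The ring $\CH(\M,\G)$ is the quotient of $\Q[x_G: G\in\G]$ by the monomials $\prod_{G\in\cS}x_G$ with $\cS$ not nested, and by the linear forms $\sum_{G\supseteq a}x_G$ with $a$ an atom.

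\begin{thm}[{\cite[Corollary~1]{FY}}]
The monomials $\prod_{G\in\cS}x_G^{a_G}$, where $\cS$ is nested and $0<a_G<d_\cS(G)$ for all $G\in\cS$, form a basis of $\CH(\M,\G)$.
\end{thm}

Write $[m]=1+t+\cdots+t^{m-1}$, with $[0]=0$. If we allow the exponent $0$ on the members of $\max\G$, the theorem gives
\begin{equation}\label{eq:FY}
\HH(\M,\G)(t)=\sum_{\cS\text{ full}}w(\cS),\qquad
w(\cS)=\prod_{G\in\max\G}[d_\cS(G)]\prod_{G\in\cS\setminus\max\G}t\,[d_\cS(G)-1].
\end{equation}

\subsection{Complete and flag built matroids}
Fix a total order $<$ on $E$, and give each covering pair of flats $F\subset F'$ the label $\min(F'\setminus F)$. Between any two flats $F\subseteq F'$ there is exactly one saturated chain $C(F,F')$ with increasing labels (cf.\ \cite{Bjorner}). Indeed, the least element of $F'\setminus F$ is the least label of every saturated chain, so it must be added first, and so on.

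\begin{definition}[\cite{CFL}]
The built matroid $(\M,\G)$ is \emph{complete} for the order $<$ if, whenever $G\in\G$ and $F\subset G$ is a flat, each flat of $C(F,G)$ other than $F$ has the form $F\vee K$ with $K\in\G$. It is \emph{flag} if every subset of $\G\setminus\max\G$ whose pairs are nested is itself nested.
\end{definition}

In a maximal nested set $\T$, the \emph{label} of $G$ is $\lambda(G)=\min B_\T(G)$. By \eqref{eq:chain}, these are also the labels along the chain of any linear extension of $\T$. A member of $\T$ is a \emph{descent} if it has a parent with a smaller label. We write $\Des(\T)$ for the set of descents and $\des(\T)$ for their number. We call $\T$ \emph{stable} if every descent has a child that is not a descent. In the language of \cite{CFL}, this excludes bottom descents and double descents.

\section{Chow polynomials of complete built matroids}\label{sec:complete}
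Whenever $(\M,\G)$ is assumed complete, labels refer to an order for which it is complete.

\subsection{A formula for the $\gamma$-polynomial}
Let $\cS$ be a full nested set contained in a maximal nested set $\T$. Cutting the forest $\T$ just above each member of $\cS$ breaks it into \emph{pieces} $\T_G$, one for each $G\in\cS$. Explicitly, $K\in\T$ lies in $\T_G$ if $G$ is the smallest member of $\cS$ containing $K$. The blocks of the members of $\T_G$ partition $B_\cS(G)$.

Follow a linear extension of $\cS$ and list the pieces one after another, each with children before parents. The result is a linear extension of $\T$ whose chain refines that of $\cS$. In particular $|\T_G|=d_\cS(G)$.

\begin{lemma}\label{lem:partition}
For each full nested set $\cS$ there is exactly one maximal nested set $\T$ with $\Des(\T)\subseteq\cS\subseteq\T$.
\end{lemma}

\begin{proof}
Fix a linear extension $G_1,\ldots,G_k$ of $\cS$, with chain $F_0\subset\cdots\subset F_k$. Let $C$ be the concatenation of the increasing chains $C(F_{j-1},F_j)$. For a maximal nested set $\T\supseteq\cS$, the condition $\Des(\T)\subseteq\cS$ says that within each piece the labels increase from child to parent.

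If this holds, list the pieces $\T_{G_1},\ldots,\T_{G_k}$ in turn, each by increasing label. We get a linear extension of $\T$ whose chain is $C$. So $\T$ must be the set of factors of the flats in $C$.

Conversely, this set of factors is a maximal nested set $\T\supseteq\cS$ by Lemma~\ref{lem:maximal}. The members that appear between $F_{j-1}$ and $F_j$ are those whose blocks lie in $B_\cS(G_j)$, so they make up $\T_{G_j}$. They appear by increasing label, with children before parents. Hence $\Des(\T)\subseteq\cS$.
\end{proof}

We denote this maximal nested set by $\widehat\cS$; it is the completion of $\cS$ used in \cite{CFL}. Completeness enters only through the next lemma, which is also noted in \cite[Section~1.2]{Xiong}.

\begin{lemma}\label{lem:paths}
If $(\M,\G)$ is complete, then each member of a maximal nested set has at most one child that is not a descent.
\end{lemma}

\begin{proof}
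Suppose that $G\in\T$ has children $A$ and $A'$ with $\lambda(A)<\lambda(A')<\lambda(G)$. Let $F$ be the union of all members of $\T$ strictly inside $G$ other than $A$ and $A'$. The chain
\[
F\subset F\cup A\subset F\cup A\cup A'\subset G
\]
is saturated and has increasing labels, so it is $C(F,G)$. By completeness, its third flat $J_\T(G)$ equals $F\vee K$ for some $K\in\G$. Now $K$ lies in a single factor of $J_\T(G)$, that is, in a single child $A''$ of $G$. Thus $F\vee K$ is contained in the flat $F\cup A''$, which misses the block of $A$ or the block of $A'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:partition} we may group the terms of \eqref{eq:FY} according to $\T=\widehat\cS$. Fix $\T$ and put $\D=\Des(\T)\cup\max\G$, so that the group consists of all $\cS$ with $\D\subseteq\cS\subseteq\T$.

By Lemma~\ref{lem:paths}, the pieces into which $\D$ cuts $\T$ are paths. Choosing $\cS$ amounts to cutting each path further into segments, and the numbers $d_\cS(G)$ are the sizes of the segments. So the sum of $w(\cS)$ over the group is a product with one factor for each path. The two kinds of segment weight in \eqref{eq:FY} have generating functions
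\[
f=\sum_{d\geqslant1}t[d-1]\,z^d=\frac{tz^2}{(1-z)(1-tz)},\qquad
g=\sum_{d\geqslant1}[d]\,z^d=\frac{z}{(1-z)(1-tz)}.
\]
The factor of a path with $m$ members is the coefficient of $z^m$ in
\[
\frac{f}{1-f}=\frac{tz^2}{1-(1+t)z}\qquad\text{or}\qquad\frac{g}{1-f}=\frac{z}{1-(1+t)z},
\]
according as its top is a descent or a member of $\max\G$. In the first case the factor is $t(1+t)^{m-2}$ for $m\geqslant2$, and it is $0$ for $m=1$. In the second case it is $(1+t)^{m-1}$.

The path of a descent has $m\geqslant2$ exactly when that descent has a child that is not a descent. Hence an unstable $\T$ contributes $0$. The paths have $r$ members in total, so a stable $\T$ contributes $t^{\des(\T)}(1+t)^{n-2\des(\T)}$.
\end{proof}

\subsection{The Nevo--Petersen property}
We now read the descents of $\widehat\cS$ from $\cS$ alone. For $G\in\cS$, let $\mu_\cS(G)$ be the last label of $C(J_\cS(G),G)$. Equivalently, $\mu_\cS(G)$ is the least $e$ such that $J_\cS(G)\cup\{e'\in G:e'\leqslant e\}$ spans $G$.

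\begin{lemma}\label{lem:criterion}
Let $(\M,\G)$ be complete, let $\cS$ be a full nested set, and let $G\in\cS$ have parent $P$ in $\cS$. Then $G$ is a descent of $\widehat\cS$ if and only if $\mu_\cS(G)>\min B_\cS(P)$.
\end{lemma}

\begin{proof}
Put $\T=\widehat\cS$. In the proof of Lemma~\ref{lem:partition}, take a linear extension that begins with the members of $\cS$ contained in $G$. This shows that $\lambda(G)=\mu_\cS(G)$.

By Lemma~\ref{lem:paths}, the piece $\T_P$ is a path. Its labels increase upward, starting from $\min B_\cS(P)$, and it contains the parent $K$ of $G$ in $\T$. If $K$ is the bottom of the path, the claim is the definition of a descent. Otherwise $K$ already has a child in $\T_P$ that is not a descent. Then $G$ is a descent by Lemma~\ref{lem:paths}, and $\mu_\cS(G)>\lambda(K)>\min B_\cS(P)$, so both conditions hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
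By Lemma~\ref{lem:partition}, a maximal nested set is determined by its descent set. Theorem~\ref{thm:formula} then shows that $\Gamma$ has $\gamma_i$ members of size $i$.

By Lemma~\ref{lem:criterion}, a set $\mathcal{F}\subseteq\G\setminus\max\G$ belongs to $\Gamma$ if and only if $\cS=\mathcal{F}\cup\max\G$ is nested and each $G\in\mathcal{F}$, with parent $P$ in $\cS$, satisfies
\[
d_\cS(G)\geqslant2\qquad\text{and}\qquad\mu_\cS(G)>\min B_\cS(P).
\]
Deleting a member of $\mathcal{F}$ merges its block into the block of its parent. For each remaining $G$, the flat $J_\cS(G)$ can only shrink, so $d_\cS(G)$ and $\mu_\cS(G)$ cannot decrease. The block of the parent of $G$ can only grow. Both inequalities persist, and so $\Gamma$ is a simplicial complex.

Suppose that $\G$ is maximal, and put $q=\lfloor(r-1)/2\rfloor$. A face of $\Gamma$ is a chain of flats whose ranks lie between $2$ and $r-1$ and differ by at least $2$. So $G\mapsto\lfloor\rk(G)/2\rfloor$ is a proper coloring with colors $1,\ldots,q$. To see that $\Gamma$ is balanced, it remains to find a face with $q$ vertices.

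Let $F_0\subset\cdots\subset F_r$ be the chain $C(\varnothing,E)$, with labels $b_1<\cdots<b_r$. For $1\leqslant j\leqslant q$, replace $F_{2j}$ by $F_{2j-1}\vee b_{2j+1}$. This exchanges the labels $b_{2j}$ and $b_{2j+1}$, because all elements smaller than $b_{2j+1}$ lie in $F_{2j}$. The new chain has descents exactly in ranks $2,4,\ldots,2q$, and it is stable.
\end{proof}

\section{Chow polynomials of flag built matroids}\label{sec:flag}
This section is independent of Section~\ref{sec:complete}. Step~2 of Lemma~\ref{lem:square-zero}, the induction in Proposition~\ref{prop:gamma}, and the deduction of Theorem~\ref{thm:flag} follow \cite[Section~3]{Xiong}.

\subsection{Operators of square zero}
Let $V=\bigoplus_{i\geqslant0}V^i$ be a finite-dimensional graded $\Q$-vector space, with commuting operators $h_1,\ldots,h_N$ of degree $1$.

\begin{definition}
A \emph{polarization of degree $d$} on $V$ is a nondegenerate symmetric bilinear form with the following properties. It pairs $V^i$ only with $V^{d-i}$, and each $h_j$ is self-adjoint. Moreover, for every $\ell=\sum c_jh_j$ with all $c_j\in\Q_{>0}$ and every $i\leqslant d/2$,
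\begin{equation}\tag{HR}\label{eq:HR}
0\neq x\in V^i,\quad \ell^{d-2i+1}x=0\quad\Longrightarrow\quad(-1)^i\langle x,\ell^{d-2i}x\rangle>0.
\end{equation}
\end{definition}

Condition \eqref{eq:HR} makes $\ell^{d-2i}\colon V^i\to V^{d-i}$ injective, and hence bijective. We refer to this consequence as (HL).

\begin{lemma}\label{lem:square-zero}
Let $V$ have a polarization of degree $d$, and let $h$ be one of the $h_j$. Suppose that $h^2=0$. Then $\langle x,hy\rangle$ defines a polarization of degree $d-1$ on $U=V/\ker h$, and $\langle x,y\rangle$ defines a polarization of degree $d$ on $W=\ker h/hV$.
\end{lemma}

\begin{proof}
Both forms are well defined and nondegenerate, because $(\ker h)^\perp=hV$. Fix $\ell$. Only \eqref{eq:HR} needs proof.

\smallskip
\emph{Step 1: $U$ satisfies} (HL). Let $m=d-1-2i\geqslant1$, and let $x\in V^i$ satisfy $\ell^mhx=0$. Since $\langle hx,\ell^{m-1}hx\rangle=\langle x,\ell^{m-1}h^2x\rangle=0$, condition \eqref{eq:HR} in degree $i+1$ forces $hx=0$. So $\ell^m\colon U^i\to U^{d-1-i}$ is injective, and hence bijective. As $h$ identifies $U^{i-1}$ with $(hV)^i$, it follows that
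\begin{equation}\label{eq:image}
\ell^{d-2i+1}\colon(hV)^i\longrightarrow(hV)^{d-i+1}\quad\text{is bijective for all } i\leqslant d/2.
\end{equation}

\emph{Step 2: $W$ satisfies} \eqref{eq:HR}. Let $x\in(\ker h)^i$ represent a nonzero class, with $\ell^{d-2i+1}x\in hV$. By \eqref{eq:image} we can change $x$ by an element of $hV$ so that $\ell^{d-2i+1}x=0$. Now apply \eqref{eq:HR} for $V$.

\smallskip
\emph{Step 3: $U$ satisfies} \eqref{eq:HR}. Let $m=d-1-2i\geqslant0$, and let $x\in V^i$ satisfy $hx\neq0$ and $\ell^{m+1}hx=0$. The map $\ell^{m+2}\colon(\ker h)^i\to(\ker h)^{d-i+1}$ is onto. Indeed, it is onto on $hV$ by \eqref{eq:image}, and it is onto on $W$ by (HL) for $W$ in degree $i-1$. Since $\ell^{m+2}x\in\ker h$, we can change $x$ by an element of $\ker h$ so that $\ell^{m+2}x=0$.

For every rational $s\geqslant0$ we then have $(\ell+sh)^{m+2}x=0$, because $h^2=0$. Condition \eqref{eq:HR} for $V$ and $\ell+sh$ reads
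\[
(-1)^i\bigl(\langle x,\ell^{m+1}x\rangle+(m+1)\,s\,\langle x,\ell^mhx\rangle\bigr)>0.
\]
Letting $s\to\infty$, we see that the form $(-1)^i\langle x,\ell^mhy\rangle$ is positive semidefinite on the kernel $P$ of $\ell^{m+1}$ in $U^i$. By Step~1, this form is nondegenerate on $U^i$, and $U^i=P\oplus\ell U^{i-1}$. The two summands are orthogonal, so the form is nondegenerate on $P$. It is therefore positive definite on $P$.
\end{proof}

\begin{proposition}\label{prop:gamma}
Let $V$ have a polarization of degree $d$. Suppose that each $h_j^2$ lies in the ideal generated by $h_1,\ldots,h_{j-1}$ in the algebra of operators $\Q[h_1,\ldots,h_N]$. Then the Hilbert series $\Hilb(V)$ is a nonnegative combination of the polynomials $t^i(1+t)^{d-2i}$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. If all $h_j$ are zero, then (HL) shows that $V$ vanishes outside degree $d/2$, and we are done. Otherwise let $h$ be the first nonzero operator among the $h_j$. Then $h^2=0$, and the filtration $hV\subseteq\ker h\subseteq V$ gives
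\[
\Hilb(V)=(1+t)\Hilb(U)+\Hilb(W).
\]
The spaces $U$ and $W$ have smaller dimension and inherit the relations among the $h_j$. By Lemma~\ref{lem:square-zero} they are polarized, of degrees $d-1$ and $d$.
\end{proof}

\subsection{Gamma-positivity for flag built matroids}
For $G\in\G$, put $h_G=-\sum_{K\supseteq G}x_K\in\CH(\M,\G)$. These are the simplicial generators of \cite{BES,PP}. They vanish when $G$ is an atom. We use Poincar\'e duality and the Hodge--Riemann relations in the following form.

\begin{thm}[{\cite[Theorems~4.7 and~4.21]{PP}}]\label{thm:PP}
Let $(\M,\G)$ be any built matroid with $E\in\G$, and let the $h_G$ act on $\CH(\M,\G)$ by multiplication. There is an isomorphism $\deg\colon\CH^{r-1}(\M,\G)\to\Q$ for which $\langle x,y\rangle=\deg(xy)$ is a polarization of degree $r-1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $G\in\G$ have rank at least $2$. The maximal members of $\G$ strictly inside $G$ form an antichain with join $G$, and this antichain is not nested. By flagness, two of its members $A$ and $B$ have their join in $\G$. By their maximality, $A\vee B=G$. We claim that
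\begin{equation}\label{eq:quadric}
(h_G-h_A)(h_G-h_B)=0,
\end{equation}
which is one of the relations of \cite[Theorem~2.9]{PP}. The left side is a sum of monomials $x_Kx_{K'}$ with $K\supseteq A$ and $K'\supseteq B$, where neither $K$ nor $K'$ contains $G$. If $\{K,K'\}$ were nested, then $K\cup K'$ would be a flat containing $G$, with no factor containing $G$. This is impossible, so all these monomials vanish.

Hence $h_G^2$ lies in the ideal $(h_A,h_B)$. If $E\in\G$, list the $h_G$ along a linear extension of $\G$, and apply Theorem~\ref{thm:PP} and Proposition~\ref{prop:gamma}. In general, \eqref{eq:FY} writes $\HH(\M,\G)$ as the product of the Chow polynomials of the restrictions to the factors of $E$. The same argument applies to each restriction, and a product of $\gamma$-positive polynomials is $\gamma$-positive.
\end{proof}

\section{Open questions}
Flagness was used only to write each member of $\G$ of rank at least $2$ as a join of two smaller members. Building sets with this property are called \emph{constructible} in \cite{Xiong}, so the proof above also recovers \cite[Theorem~1.1]{Xiong}. Complete building sets are constructible, since $G$ is the join of an atom and the penultimate flat of $C(\varnothing,G)$. However, constructibility does not imply that the $\gamma$-vector is an $f$-vector.

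\begin{example}
Let $\M$ be the uniform matroid of rank $7$ on $E=\{1,\ldots,8\}$. Let $\G$ consist of the atoms and the flats $12$, $34$, $56$, $78$, $1234$, $5678$, and $E$. This building set is constructible. With $p=t+3t^2+t^3$, formula \eqref{eq:FY} gives
\begin{align*}
\HH(\M,\G)(t)&=[7]+4t[5]+(4t^2+2p)[3]+4tp\\
&=1+7t+21t^2+31t^3+21t^4+7t^5+t^6.
\end{align*}
The $\gamma$-vector is $(1,1,2,1)$, which is not the $f$-vector of a simplicial complex.
\end{example}

An extension of Theorem~\ref{thm:complex} to flag built matroids, as asked for in \cite{CFL}, must therefore use more than the relations \eqref{eq:quadric}.

\begin{question}
Can Theorem~\ref{thm:flag} be derived from \eqref{eq:FY} by a counting argument like that of Section~\ref{sec:complete}?
\end{question}

\end{document}
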